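\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Var}{\mathbf{V}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\oball}[2]{\mathbf{U}(#1,#2)}
\newcommand{\cball}[2]{\mathbf{B}(#1,#2)}
\newcommand{\dens}{\boldsymbol{\Theta}^m}
\newcommand{\am}{\boldsymbol{\alpha}(m)}
\newcommand{\bes}{\boldsymbol{\beta}(n)}
\newcommand{\Df}{V\,\mathbf{D}f}
\newcommand{\bd}[1]{V\,\partial #1}
\newcommand{\ud}{\,\mathrm{d}}
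\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\without}{\mathbin{\sim}}
\newcommand{\Leb}{\mathscr{L}^1}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Bdry}{Bdry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\ap}{ap}

\begin{document}

\title{Sobolev Poincar\'e inequalities on varifolds\\
from the monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menne's Sobolev Poincar\'e inequalities for weakly differentiable functions on
varifolds, and the relative isoperimetric inequality behind them, are derived
directly from the monotonicity formula and the Besicovitch covering theorem.
One construction covers all exponents, all multiplicities, critical mean
curvature, and zero boundary values on part of the boundary. No compactness
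theorem, isoperimetric inequality, or calculus of weakly differentiable
functions is needed, and the constants are explicit.

The monotonicity formula, applied at two points, also gives short proofs of his
decomposition and approximate differentiability theorems. The latter is
obtained without a lower bound on the density.
\end{abstract}

\section*{Introduction}

\subsection*{Overview}

The central estimate in Menne's theory of weakly differentiable functions on
varifolds is the family of Sobolev Poincar\'e inequalities
\cite[10.1]{Men16}, which rests on the relative isoperimetric inequality
\cite[7.8]{Men16}. These estimates go beyond those of Allard
\cite[\S 7]{All72}, Michael and Simon \cite{MS73}, and Hutchinson \cite{Hut90}
in that they apply locally near points of higher multiplicity, and in that mean
curvature of critical summability can be absorbed. The aim of this paper is a
short proof of both theorems in their full generality.

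The original proof has four stages. A lower mass bound is obtained by
contradiction from the isoperimetric inequality and Allard's compactness
theorem, see \cite[7.3]{Men16}. A covering argument and the coarea formula then
give the estimates for integrable derivatives. The exponents $1<q<m$ are
reached by an iteration with cut-off functions, which requires the
multiplication theorem \cite[9.16]{Men16} for functions with zero boundary
values. The exponents $q>m$ need a second iteration.

Here, these stages are replaced by the following argument. Fix open sets $D_0
\supset D_1 \supset \cdots$ and geometrically decreasing masses $v_k$, such
that $D_{k+1}$ stays at a distance comparable to $v_k^{1/m}$ from the
complement of $D_k$. The monotonicity formula shows that
\[
\|W\|(D_k) \le v_k \ \text{ and } \ \|W\|(D_{k+1}) > v_{k+1}
\quad \text{imply} \quad v_k^{1-1/m} \le \Delta \|\delta W\|(D_k).
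\]
The relative isoperimetric inequality is this implication for the first $k$ at
which its premise holds. Applied to the superlevel sets of a function, the same
implication bounds the gaps between the levels at which the mass in $D_k$ falls
to $v_k$. Each Sobolev Poincar\'e inequality follows by adding up these gaps.

\subsection*{Description of results}

The following hypotheses are those of \cite{Men16}; for the notation see
Section~\ref{sec:notation}.

\begin{citing}[General hypothesis]
The integers $m$ and $n$ satisfy $1 \le m \le n$, the set $U \subset \R^n$ is
open, $V \in \Var_m(U)$ is rectifiable, and $\|\delta V\|$ is a Radon measure.
\end{citing}

\begin{citing}[Density hypothesis]
The inequality $\dens(\|V\|,x) \ge 1$ holds $\|V\|$ almost everywhere.
\end{citing}

\begin{citing}[Mean curvature hypothesis]
If $m>1$, then $\delta V(\theta) = -\int h \bullet \theta \ud\|V\|$ for all
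$\theta \in \mathscr D(U,\R^n)$, where $|h|^m$ is locally $\|V\|$ summable, and
$\psi$ is the measure with density $|h|^m$ with respect to $\|V\|$. If $m=1$,
nothing is required and $\psi = \|\delta V\|$.
\end{citing}

\begin{citing}[Sobolev Poincar\'e inequalities, see \ref{thm:main}]
Suppose the general and the density hypothesis hold, $n \le M$, $1 \le Q \le
M$, $f \in \T(V,Y)$, and the set $E = \{x : f(x) \ne 0\}$ satisfies
\[
\|V\|(E) \le (Q-M^{-1}) \am r^m, \quad
\|V\|(E \cap \{x : \dens(\|V\|,x) < Q\}) \le \Gamma^{-1} r^m,
\]
where $\Gamma$ is an explicit number determined by $M$.

Then, with $A = \{x : \oball xr \subset U\}$ and $1/\beta = 1-1/m$,
\[
(\|V\| \restrict A)_{(\beta)}(f) \le \Gamma \big( \|V\|_{(1)}(\Df) +
\|\delta V\|_{(1)}(f) \big).
\]
Under the mean curvature hypothesis with $\psi(E) \le \Gamma^{-1}$, the last
summand may be deleted, and the Sobolev embeddings for $q<m$ and $q>m$ hold on
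$A$.
\end{citing}

Theorem \ref{thm:main} also covers zero boundary values and contains all eight
assertions of \cite[10.1]{Men16}. For $q>m$ its constant grows like
$(1/m-1/q)^{-1}$, rather than exponentially in this quantity. The relative
isoperimetric inequalities \cite[7.8, 7.9, 7.11]{Men16} are \ref{thm:iso} and
\ref{cor:iso}.

Two structural theorems of \cite{Men16} follow from the monotonicity formula by
a separate, equally short argument.

\begin{citing}[Decomposition and approximate differentiability, see
\ref{thm:decomposition} and \ref{thm:approx}]
Under the general hypothesis alone, $V$ splits into countably many
indecomposable parts, and the weak derivative of every $f \in \T(V,Y)$ is $\|V\|$
almost everywhere given by its approximate differential.
\end{citing}

The results that \cite{Men16} deduces from these theorems (several medians,
differentiability in Lebesgue spaces, oscillation estimates, and the
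applications) are not reproved. Only definitions are taken from that paper.

\subsection*{Earlier work}

Menne and Scharrer extended the isoperimetric and Sobolev inequalities to
nonrectifiable varifolds in \cite{MS18}. In \cite[4.1, 4.3]{MS17} they gave a
new proof of the global estimates \cite[10.1\,(2b)\,(2d)]{Men16}, starting from
the isoperimetric inequality. For recent work on the optimal constant in that
inequality, see Santilli \cite{San26}. For the local estimates with $Q>1$, no
proof other than the original one seems to have appeared. The classical ideas
used below are credited in \ref{rem:allard}, \ref{rem:tartar}, and
\ref{rem:twopoint}.

\subsection*{Organisation of the paper}

Section \ref{sec:notation} lists the definitions and the standard facts used.
The main theorem is proved in Sections \ref{sec:mono}--\ref{sec:embeddings}.
Section \ref{sec:structure} treats the structural theorems and depends only on
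\ref{lemma:mono}.

\section{Notation} \label{sec:notation}

The conventions are those of \cite{Fed69}, \cite{All72}, and \cite{Men16}.
Statements of \cite{Men16} are numbered as in its arXiv version.

\paragraph{Symbols.} Open and closed balls are written $\oball ar$ and $\cball
ar$, the volume of the unit ball in $\R^m$ is $\am$, and $P_\natural$ is the
orthogonal projection onto the plane $P$. The symbol $\mu_{(q)}(f)$ stands for
the $\mathbf L_q$ seminorm of $f$ with respect to $\mu$, and linear maps carry
the operator norm. The letter $Y$ always denotes a finite dimensional normed
space. For a distribution $S$ and an open set $X$, the number $\|S\|(X)$ is the
supremum of $S(\theta)$ over all test functions with $\spt\theta \subset X$ and
$|\theta| \le 1$. Finally, $\dist(x,\varnothing) = \infty$ and $0^0=0$.

\paragraph{Sets.} Assume the general hypothesis. For a $\|V\|+\|\delta V\|$
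measurable set $E$, let
\[
V_E = V \restrict E \times \mathbf G(n,m), \quad
\bd E = (\delta V) \restrict E - \delta V_E.
\]
The varifold $V$ is \emph{indecomposable} if $\bd E = 0$ forces $\|V\|(E)=0$ or
$\|V\|(U \without E)=0$. It suffices to test this with Borel sets.

Let $G$ be relatively open in $\Bdry U$ and $\Omega = \R^n \without ((\Bdry U)
\without G)$. The set $E$ has \emph{zero boundary values on $G$} if
\[
(\|V\|+\|\delta V\|)(E \cap K) + \|\bd E\|(U \cap K) < \infty
\quad \text{for compact $K \subset \Omega$}
\]
and $V_E$, regarded as a varifold in $\Omega$, satisfies
\begin{equation} \label{eq:zero}
\delta V_E(\theta) = ((\delta V) \restrict E)(\theta|U) - \bd E(\theta|U)
\quad \text{for $\theta \in \mathscr D(\Omega,\R^n)$}.
\end{equation}
If $G = \varnothing$, then $U$ is closed in $\Omega$, and the condition only
says that $\|\bd E\|$ is a Radon measure.

\paragraph{Functions.} A $\|V\|+\|\delta V\|$ measurable $Y$ valued function
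$f$ belongs to $\T(V,Y)$ if there is a $\|V\|$ measurable $\Hom(\R^n,Y)$ valued
function $F$ which is $\|V\|$ summable over $K \cap \{x : |f(x)| \le s\}$ for
all compact $K \subset U$ and $s<\infty$, and satisfies
\begin{multline} \label{eq:weak}
(\delta V)((\gamma \circ f)\theta) = \int \gamma(f(x))\, P_\natural \bullet
D\theta(x) \ud V(x,P) \\
+ \int \langle \theta(x), D\gamma(f(x)) \circ F(x) \rangle \ud\|V\|x
\end{multline}
for all $\theta \in \mathscr D(U,\R^n)$ and all smooth $\gamma : Y \to \R$ with
$\spt D\gamma$ compact. The weak derivative $\Df$ equals $F$ at $\|V\|$ almost
all points. The class $\T_G(V)$ consists of the nonnegative $f \in \T(V,\R)$
such that $\{x : f(x)>y\}$ has zero boundary values on $G$ for $\Leb$ almost
all $y>0$. See \cite[5.1, 6.2, 7.1, 8.3, 9.1]{Men16} for these definitions.

\paragraph{Standard facts.} Sections \ref{sec:mono}--\ref{sec:embeddings} use
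only the first two of the following results.
\begin{enumerate}
\item[(A)] There is a number $\bes$ such that any family of closed balls in
$\R^n$ with bounded radii has $\bes$ disjointed subfamilies which together
cover the set of centres, see \cite[2.8.14]{Fed69}.
\item[(B)] Let $\mu$ and $\nu$ be Radon measures over $U$. At $\mu$ almost all
$a$, the quotient $\nu\,\cball ar / \mu\,\cball ar$ has a finite limit as $r
\to 0+$, a given measurable function is approximately continuous, and a given
locally summable function has a Lebesgue point, see \cite[2.8.18, 2.9]{Fed69}.
In particular, $\dens(\|V_E\|,a) = \dens(\|V\|,a)$ for $\|V\|$ almost all $a
\in E$. Also, a nondecreasing function $g$ on an interval with endpoints $b<c$
is differentiable almost everywhere and $\int_b^c g' \ud\Leb \le g(c)-g(b)$,
see \cite[2.9.19]{Fed69}.
\item[(C)] If $V$ is rectifiable, then for $\|V\|$ almost all $a$ one has $0 <
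\dens(\|V\|,a) < \infty$, $T = \Tan^m(\|V\|,a) \in \mathbf G(n,m)$, and
\[
\lim_{r \to 0+} r^{-m} \int k(r^{-1}(x-a),P) \ud V(x,P) = \dens(\|V\|,a)
\int_T k(z,T) \ud\mathscr H^m z
\]
for continuous $k$ with compact support, see \cite[3.5]{All72}.
\item[(D)] If $V$ is rectifiable and $f$ is Lipschitzian on a $\|V\|$
measurable set, then at $\|V\|$ almost all points $a$ of this set there is $L
\in \Hom(\R^n,Y)$ such that
\[
\{x : |f(x)-f(a)-L(x-a)| > \varepsilon|x-a|\}
\]
has $m$ dimensional $\|V\|$ density zero at $a$ for every $\varepsilon>0$, see
\cite[2.10.19\,(4), 2.10.43, 3.2.19]{Fed69}. The restriction of $L$ to
$\Tan^m(\|V\|,a)$ is the approximate differential $(\|V\|,m)\ap Df(a)$.
\end{enumerate}

\section{Monotonicity} \label{sec:mono}

This section recalls the monotonicity formula and combines it with (A). In both
lemmas $\Omega$ is an open subset of $\R^n$, $W \in \Var_m(\Omega)$, and
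$\|\delta W\|$ is a Radon measure.

\begin{lemma} \label{lemma:mono}
Suppose $0<u<s<\infty$ and $\oball as \subset \Omega$.

Then
\[
u^{-m}\|W\|\,\cball au \le s^{-m}\|W\|\,\oball as + \int_u^s t^{-m}
\|\delta W\|\,\cball at \ud\Leb t.
\]
\end{lemma}

\begin{proof}
Assume $a=0$. Let $\omega : \R \to [0,1]$ be smooth and nonincreasing, equal to
$1$ near $0$ and to $0$ near $1$. For $0<t\le s$ define $g(t) = \int
\omega(|x|/t) \ud\|W\|x$ and $\theta(x) = \omega(|x|/t)x$. Since $\omega' \le
0$,
\[
P_\natural \bullet D\theta(x) \ge m\,\omega(|x|/t) + \omega'(|x|/t)\,|x|/t,
\]
so that $mg(t) - tg'(t) \le \delta W(\theta) \le t\|\delta W\|\,\cball 0t$.
Multiply by $t^{-m-1}$, integrate from $u'$ to $s$, where $u<u'<s$, let
$\omega$ increase to the characteristic function of $\{t : t<1\}$, and let $u'$
decrease to $u$.
\end{proof}

\begin{lemma} \label{lemma:linear}
Suppose $X \subset \Omega$ is open, $0<\eta<1$, $Q$ and $s$ are positive
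numbers,
\[
\|W\|(X) \le (1-\eta)Q\am s^m, \quad
Z = \{a : \oball as \subset X,\ \dens(\|W\|,a) \ge Q\}.
\]

Then $\|W\|(Z) \le 2\bes\eta^{-1}s\,\|\delta W\|(X)$.
\end{lemma}

\begin{proof}
By (A), it suffices to find for each $a \in Z$ a radius $0<t<s$ with
\[
\|W\|\,\cball at < 2\eta^{-1}s\,\|\delta W\|\,\cball at.
\]
If there were none, then by \ref{lemma:mono} the finite numbers $N(u) =
\sup\{t^{-m}\|W\|\,\cball at : u \le t<s\}$ would satisfy
\[
N(u) \le (1-\eta)Q\am + (\eta/2)N(u) \quad \text{for $0<u<s$}.
\]
Letting $u \to 0+$ would give $(1-\eta/2)\dens(\|W\|,a) \le (1-\eta)Q$, which
is impossible for $a \in Z$.
\end{proof}

\begin{remark} \label{rem:allard}
Both lemmas are classical in substance. For the first see Allard
\cite[5.1]{All72} and Simon \cite[\S 17]{Sim83}. The second is a localised form
of the covering argument in Allard \cite[7.1]{All72}.
\end{remark}

\section{Relative isoperimetric inequality} \label{sec:iso}

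In this section \ref{lemma:linear} is applied along a fixed sequence of scales.
The outcome, \ref{lemma:step}, is the only geometric input to \ref{thm:iso} and
\ref{thm:main}.

\begin{miniremark} \label{setup}
Suppose $1 \le M < \infty$, and define
\[
\eta = (2M^3)^{-1}, \quad
\Delta = 4M^2(2M/\eta)^{M+1} \sup\{\bes : n \le M\}.
\]
Suppose also $m \le n \le M$, $1 \le Q \le M$, $0<r<\infty$, and $\Omega
\subset \R^n$ is open. Let $Q_0 = Q$ and $Q_k=1$ for $k \ge 1$. For $k =
0,1,2,\ldots$ define
\begin{gather*}
s_k = (1-\eta)\eta^k r, \quad v_k = (1-\eta)Q_k\am s_k^m, \\
D_k = \{x : \dist(x,\R^n \without \Omega) > (1-\eta^k)r\}.
\end{gather*}
The sets $D_k$ are open, $D_0=\Omega$, each $D_k$ contains $\{x : \oball xr
\subset \Omega\}$, and
\[
\oball x{s_k} \subset D_k \quad \text{for $x \in D_{k+1}$}.
\]
From $\eta \le 1/2$ and $(1-\eta)^{m+1} \ge 1-2M\eta = 1-M^{-2}$ one obtains
\begin{equation} \label{eq:v}
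(Q-M^{-1})\am r^m \le v_0, \quad
2v_{k+1} \le v_k \le M\eta^{-m}v_{k+1} \le \Delta v_{k+1}.
\end{equation}
Moreover, $\am \ge (2/m)^m$ implies $v_k \ge (s_k/M)^m$, hence
\begin{equation} \label{eq:s}
s_k \le Mv_k^{1/m}, \quad \Delta^{-1}r^m \le v_1/2.
\end{equation}
\end{miniremark}

\begin{lemma} \label{lemma:step}
In the situation of \ref{setup}, suppose $W \in \Var_m(\Omega)$, $\|\delta W\|$
is a Radon measure, $\dens(\|W\|,x) \ge 1$ for $\|W\|$ almost all $x$, $k \ge
0$, and
\begin{gather*}
\|W\|(\{x : \dens(\|W\|,x)<Q\}) \le \Delta^{-1}r^m, \\
\|W\|(D_k) \le v_k, \quad \|W\|(D_{k+1}) > v_{k+1}.
\end{gather*}

Then $v_k^{1-1/m} \le \Delta\|\delta W\|(D_k)$.
\end{lemma}

\begin{proof}
The set $Z = D_{k+1} \cap \{x : \dens(\|W\|,x) \ge Q_k\}$ satisfies $\|W\|(Z)
\ge v_{k+1}/2$. For $k \ge 1$ it is almost all of $D_{k+1}$, and for $k=0$ it
misses at most the mass $v_1/2$, by \eqref{eq:s}. Now \eqref{eq:v},
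\ref{lemma:linear} with $(X,Q,s) = (D_k,Q_k,s_k)$, and \eqref{eq:s} give
\[
v_k \le 2M\eta^{-m}\|W\|(Z) \le 4M\bes\eta^{-m-1}s_k\|\delta W\|(D_k)
\le \Delta v_k^{1/m}\|\delta W\|(D_k). \qedhere
\]
\end{proof}

\begin{theorem} \label{thm:iso}
In the situation of \ref{setup}, let $\Lambda = 2\Delta$. Suppose $W \in
\Var_m(\Omega)$, $\dens(\|W\|,x) \ge 1$ for $\|W\|$ almost all $x$, and $\delta
W = S+\Sigma$, where $S$ and $\Sigma$ are representable by integration and
\begin{gather*}
\|W\|(\Omega) \le (Q-M^{-1})\am r^m, \quad
\|W\|(\{x : \dens(\|W\|,x)<Q\}) \le \Lambda^{-1}r^m, \\
\|S\|(\Omega) \le \Lambda^{-1} \quad \text{if $m=1$}, \\
S(\theta) \le \Lambda^{-1}\|W\|_{(m/(m-1))}(\theta) \quad
\text{for $\theta \in \mathscr D(\Omega,\R^n)$} \quad \text{if $m>1$}.
\end{gather*}

Then $A = \{x : \oball xr \subset \Omega\}$ satisfies $\|W\|(A)^{1-1/m} \le
\Lambda\|\Sigma\|(\Omega)$.
\end{theorem}

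\begin{proof}
Assume $\|W\|(A)>0$. Since $v_k \to 0$, there is a least $k \ge 0$ with
$\|W\|(D_{k+1}) > v_{k+1}$. By minimality, or by \eqref{eq:v} if $k=0$, one has
$\|W\|(A) \le \|W\|(D_k) \le v_k$. Therefore $\|S\|(D_k) \le
\Lambda^{-1}v_k^{1-1/m}$, and \ref{lemma:step} yields
\[
v_k^{1-1/m} \le \tfrac12 v_k^{1-1/m} + \Delta\|\Sigma\|(\Omega). \qedhere
\]
\end{proof}

\begin{corollary} \label{cor:iso}
Suppose the general and the density hypothesis hold, $n \le M < \infty$, $1 \le
Q \le M$, $0<r<\infty$, $\Lambda$ is as in \ref{thm:iso}, $E$ has zero boundary
values on $G$, $\Omega = \R^n \without ((\Bdry U) \without G)$, and
\[
\|V\|(E) \le (Q-M^{-1})\am r^m, \quad
\|V\|(E \cap \{x : \dens(\|V\|,x)<Q\}) \le \Lambda^{-1}r^m.
\]

Then
\[
\|V\|(E \cap \{x : \oball xr \subset \Omega\})^{1-1/m} \le \Lambda
\big( \|\bd E\|(U) + \|\delta V\|(E) \big).
\]
If the mean curvature hypothesis holds and $\psi(E)^{1/m} \le \Lambda^{-1}$,
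then the summand $\|\delta V\|(E)$ may be deleted.
\end{corollary}

\begin{proof}
In view of (B) and \eqref{eq:zero}, apply \ref{thm:iso} to $W = V_E$. Take
$S=0$ for the first assertion. For the second take $S(\theta) = ((\delta V)
\restrict E)(\theta|U)$, which is admissible by H\"older's inequality.
\end{proof}

\section{Embeddings into Lebesgue spaces} \label{sec:embeddings}

In this section the main theorem is proved, see \ref{thm:main}. The definition
of weak differentiability enters only through the following half of the coarea
formula \cite[8.28, 8.29]{Men16}.

\begin{lemma} \label{lemma:coarea}
Suppose the general hypothesis holds, $f \in \T(V,Y)$, $E(y) = \{x :
|f(x)|>y\}$, $X \subset U$ is open, and $0 \le b<c<\infty$.

Then, with an upper integral on the left,
\[
\int_b^c \|\bd E(y)\|(X) \ud\Leb y \le \int_{X \cap E(b) \without E(c)}
\|\Df\| \ud\|V\|.
\]
In particular, $E(y)$ has zero boundary values on $\varnothing$ for $\Leb$
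almost all $y>0$.
\end{lemma}

\begin{proof}
Let $g(y) = \int_{X \cap E(b) \without E(y)} \|\Df\| \ud\|V\|$ and assume
$g(c)<\infty$. By (B), it suffices to show $\|\bd E(y)\|(X) \le g'(y)$ whenever
$b<y<c$ and $g'(y)$ exists.

For $0<\varepsilon<1/2$, mollifying a piecewise affine function of the norm
gives a smooth $\gamma_\varepsilon : Y \to [0,1]$ with
\[
\gamma_\varepsilon(z)=0 \text{ if } |z| \le y, \quad
\gamma_\varepsilon(z)=1 \text{ if } |z| \ge y+\varepsilon, \quad
\Lip\gamma_\varepsilon \le (\varepsilon-2\varepsilon^2)^{-1}.
\]
As $\varepsilon \to 0+$, the functions $\gamma_\varepsilon \circ f$ converge
pointwise to the characteristic function of $E(y)$. If $\theta \in \mathscr
D(U,\R^n)$, $\spt\theta \subset X$, and $|\theta| \le 1$, then \eqref{eq:weak}
and dominated convergence give
\[
\bd E(y)(\theta) = \lim_{\varepsilon \to 0+} \int \langle \theta,
(D\gamma_\varepsilon \circ f) \circ \Df \rangle \ud\|V\| \le
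\lim_{\varepsilon \to 0+}
\frac{g(y+\varepsilon)-g(y)}{\varepsilon-2\varepsilon^2} = g'(y).
\]
The last assertion follows by exhausting $U$ with open sets $X$ having compact
closure in $U$, for which $g$ is finite.
\end{proof}

\begin{theorem} \label{thm:main}
For each $1 \le M<\infty$ there is a number $0<\Gamma<\infty$ for which the
following is true.

Suppose the general and the density hypothesis hold, $n \le M$, $G$ is
relatively open in $\Bdry U$, $\Omega = \R^n \without ((\Bdry U) \without G)$,
and either $f \in \T_G(V)$, or $G=\varnothing$ and $f \in \T(V,Y)$. Let $E =
\{x : f(x) \ne 0\}$ and assume one of the following two conditions.
\begin{enumerate}
\item[\textup{(1)}] $1 \le Q \le M$, $0<r<\infty$, $A = U \cap \{x : \oball xr
\subset \Omega\}$, and
\[
\|V\|(E) \le (Q-M^{-1})\am r^m, \quad
\|V\|(E \cap \{x : \dens(\|V\|,x)<Q\}) \le \Gamma^{-1}r^m.
\]
\item[\textup{(2)}] $G = \Bdry U$, $A=U$, and $\|V\|(E)<\infty$.
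\end{enumerate}

Then, with $\beta=\infty$ if $m=1$ and $\beta = m/(m-1)$ if $m>1$,
\begin{equation} \tag{a}
(\|V\| \restrict A)_{(\beta)}(f) \le \Gamma \big( \|V\|_{(1)}(\Df) +
\|\delta V\|_{(1)}(f) \big).
\end{equation}
If also the mean curvature hypothesis holds, $\psi(E) \le \Gamma^{-1}$, and
$\kappa = \|V\|_{(q)}(\Df)$, then
\begin{align}
(\|V\| \restrict A)_{(\infty)}(f) &\le \Gamma\kappa
&& \text{if $q=m=1$}, \tag{b} \\
(\|V\| \restrict A)_{(mq/(m-q))}(f) &\le \Gamma(m-q)^{-1}\kappa
&& \text{if $1 \le q<m$}, \tag{c} \\
(\|V\| \restrict A)_{(\infty)}(f) &\le \Gamma
\frac{\|V\|(E)^{1/m-1/q}}{1/m-1/q}\,\kappa
&& \text{if $1<m<q \le \infty$}. \tag{d}
\end{align}
\end{theorem}

\begin{proof}
Increasing $M$ weakens the hypotheses, so one may assume $M \ge 2$. Then (2) is
the case of (1) in which $\Omega=\R^n$, $Q=1$, and $r$ is large. Assume (1),
adopt the notation of \ref{setup}, and let $\Gamma = (2\Delta)^{M+1}$.

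\emph{Choice of levels.} Let $E(y) = \{x : |f(x)|>y\}$, $y_0=0$, and
\[
y_{k+1} = \inf\{y : y \ge y_k,\ \|V\|(D_{k+1} \cap E(y)) \le v_{k+1}\}.
\]
These numbers are finite since $\|V\|(E)<\infty$. The infima are attained since
$\|V\|(D_{k+1} \cap E(y))$ is right continuous in $y$. Together with
\eqref{eq:v} for $k=0$, this gives
\begin{equation} \label{eq:levels}
\|V\|(D_k \cap E(y_k)) \le v_k \quad \text{for $k \ge 0$}.
\end{equation}
Define
\[
t_k = y_{k+1}-y_k, \quad L_k = D_k \cap E(y_k) \without E(y_{k+1}).
\]
The sets $L_k$ are disjoint, $\|V\|(L_k) \le v_k$, and $|f| \le y_{k+1} =
t_0+\cdots+t_k$ on $L_k$. They cover $\|V\|$ almost all of $A \cap E$, because
$A \cap \bigcap_k E(y_k)$ is a null set by \eqref{eq:levels}.

For $\Leb$ almost all $y>0$ the set $E(y)$ has zero boundary values on $G$,
either by definition or by \ref{lemma:coarea}. If in addition $y_k<y<y_{k+1}$,
then $W = V_{E(y)} \in \Var_m(\Omega)$ satisfies the hypotheses of
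\ref{lemma:step}, by (B), \eqref{eq:levels}, and the definition of $y_{k+1}$.
Hence, by \eqref{eq:zero},
\begin{equation} \label{eq:key}
v_k^{1-1/m} \le \Delta \big( \|\bd E(y)\|(U \cap D_k) + \|\delta V\|(D_k \cap
E(y)) \big)
\end{equation}
for $\Leb$ almost all $y_k<y<y_{k+1}$.

\emph{Proof of} (a). Integrating \eqref{eq:key} and using \ref{lemma:coarea},
one obtains
\[
t_kv_k^{1-1/m} \le \Delta \int_{L_k} \|\Df\| \ud\|V\| + \Delta
\int_{y_k}^{y_{k+1}} \|\delta V\|(E(y)) \ud\Leb y.
\]
Almost everywhere on $A$, the function $|f|$ is at most $\sum_k t_kc_k$, where
$c_k$ is the characteristic function of $D_k \cap E(y_k)$. Minkowski's
inequality and \eqref{eq:levels} therefore give
\[
(\|V\| \restrict A)_{(\beta)}(f) \le \sum_{k=0}^\infty t_kv_k^{1-1/m} \le
\Delta \big( \|V\|_{(1)}(\Df) + \|\delta V\|_{(1)}(f) \big).
\]

\emph{Absorption of the mean curvature.} From now on $\psi(E) \le \Gamma^{-1}
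\le (2\Delta)^{-m}$. For $y \ge y_k$, H\"older's inequality and
\eqref{eq:levels} show
\[
\|\delta V\|(D_k \cap E(y)) \le \psi(E)^{1/m}v_k^{1-1/m} \le
(2\Delta)^{-1}v_k^{1-1/m},
\]
so the last term in \eqref{eq:key} can be absorbed. Let $a_k = (\|V\| \restrict
L_k)_{(q)}(\Df)$. The sequence $(a_k)$ has $\ell^q$ norm at most $\kappa$.
Integrating as before, one finds
\[
t_kv_k^{1-1/m} \le 2\Delta \int_{L_k} \|\Df\| \ud\|V\| \le 2\Delta
a_kv_k^{1-1/q},
\]
that is,
\begin{equation} \label{eq:gaps}
t_k \le 2\Delta\, a_k\, v_k^{1/m-1/q}.
\end{equation}
It remains to sum these inequalities. For this, note that $\sum_{i=0}^\infty
2^{-i\sigma} \le 2/\sigma$ for $0<\sigma \le 1$.

\emph{Proof of} (b). By \eqref{eq:gaps}, $(\|V\| \restrict A)_{(\infty)}(f) \le
\sum_k t_k \le 2\Delta\kappa$.

\emph{Proof of} (c). Let $\sigma = 1/q-1/m$, so that $1/\sigma = mq/(m-q) \ge
q$. By \eqref{eq:gaps} and \eqref{eq:v},
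\[
v_k^\sigma y_{k+1} = \sum_{j=0}^k v_k^\sigma t_j \le 2\Delta \sum_{j=0}^k
2^{-(k-j)\sigma}a_j.
\]
The right hand side is a convolution, whose $\ell^q$ norm is at most
$4\Delta\sigma^{-1}\kappa$. As the $\ell^{1/\sigma}$ norm does not exceed the
$\ell^q$ norm,
\[
(\|V\| \restrict A)_{(1/\sigma)}(f) \le \Big( \sum_{k=0}^\infty
v_k\,y_{k+1}^{1/\sigma} \Big)^\sigma \le 4\Delta\sigma^{-1}\kappa \le 4\Delta
M^2(m-q)^{-1}\kappa,
\]
and $4\Delta M^2 \le 4\Delta^2 \le \Gamma$.

\emph{Proof of} (d). Let $\sigma = 1/m-1/q$. If all $t_k$ vanish, then $f=0$
almost everywhere on $A$. Otherwise let $j$ be the least index with $t_j>0$.
The definition of $y_{j+1}$ gives $v_{j+1}<\|V\|(E)$, hence $v_j \le
\Delta\|V\|(E)$ by \eqref{eq:v}. Thus
\[
(\|V\| \restrict A)_{(\infty)}(f) \le \sum_{k=j}^\infty t_k \le 2\Delta\kappa\,
v_j^\sigma \sum_{i=0}^\infty 2^{-i\sigma} \le
4\Delta^2\sigma^{-1}\|V\|(E)^\sigma\kappa. \qedhere
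\]
\end{proof}

\begin{remark}
In \cite[10.1\,(1d)\,(2d)]{Men16} the constant has the form $\Gamma^{1/\sigma}$
with $\sigma = 1/m-1/q$. Since $\Gamma/\sigma \le (2\Gamma)^{1/\sigma}$, the
theorem as stated there holds with $2\Gamma$ in place of $\Gamma$.
\end{remark}

\begin{remark}
The inequality \eqref{eq:gaps} also settles the borderline case $q=m>1$. Assume
$0<\kappa<\infty$ and let $j$ be as in the proof of (d). Then $y_{k+1} \le
2\Delta\kappa(k-j+1)^{1/\beta}$ for $k \ge j$ by H\"older's inequality, and one
obtains the Trudinger type estimate
\[
\int_{A \cap E} \exp\big( (|f|/(4\Delta\kappa))^\beta \big) \ud\|V\| \le
\sum_{k=j}^\infty e^{(k-j+1)/2}\,2^{j-k}v_j \le 10\Delta\|V\|(E).
\]
\end{remark}

\begin{remark} \label{rem:tartar}
Cutting a function at the levels where its distribution function takes
geometrically decreasing values, and summing by a discrete convolution, is the
method of Tartar \cite{Tar98} for functions on Euclidean space. It is closely
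related to Maz'ya's truncation technique. Shrinking the domain while raising
the level goes back to De~Giorgi \cite{DG57}, and is used in \cite[10.1]{Men16}
for the case $q>m$. The present contribution is to tie the domains to the
masses as in \ref{setup}. This makes \ref{lemma:linear} scale invariant, and it
confines the multiplicity $Q$ to the step $k=0$.
\end{remark}

\section{Decompositions and approximate differentiability}
\label{sec:structure}

This section contains the proofs of \cite[6.12, 11.2]{Men16}. Both use that two
disjoint portions of $V$ with small first variation cannot have full density at
two nearby good points. The general hypothesis is assumed throughout; the
density hypothesis is not.

\begin{lemma} \label{lemma:twopoint}
Suppose $\nu$ is a Radon measure over $U$.

Then $\|V\|$ almost all of $U$ is the union of countably many disjoint Borel
sets $B$, each admitting a number $0<\lambda<\infty$ with $2\lambda\diam B<1$
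and the following property. If $a_1$ and $a_2$ are distinct points of $B$,
$0<\kappa<\infty$, and $W_1,W_2 \in \Var_m(U)$ satisfy $\|W_1\|+\|W_2\| \le
\|V\|$ and
\[
\|\delta W_j\| \le \kappa\nu, \quad \dens(\|W_j\|,a_j) = \dens(\|V\|,a_j)
\quad \text{for $j=1,2$},
\]
then $\kappa\lambda|a_1-a_2| \ge 1$.
\end{lemma}

\begin{proof}
For rational $d>0$ and positive integers $i$, consider the Borel set of all $a$
with $\cball a{1/i} \subset U$, $\dens(\|V\|,a) \ge d$, and
\[
\|V\|\,\cball at \le \tfrac54 d\am t^m, \quad \nu\,\cball at \le id\am t^m
\quad \text{for $0<t \le 1/i$}.
\]
By (B) and (C), these sets cover $\|V\|$ almost all of $U$. Make them disjoint,
associate $\lambda = 24mi$ with the set belonging to $(d,i)$, and cut that set
into countably many Borel sets $B$ with $2\lambda\diam B<1$.

Given $a_j$, $W_j$, and $\kappa$, let $\varrho = |a_1-a_2|$ and $s=6m\varrho$,
so that $s+\varrho \le 1/i$. Letting $u \to 0+$ in \ref{lemma:mono} gives
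\[
d\am \le s^{-m}\|W_j\|\,\oball{a_j}s + \kappa id\am s \quad \text{for $j=1,2$}.
\]
Both balls lie in $\cball{a_1}{s+\varrho}$. Adding the two inequalities and
dividing by $d\am$, one obtains
\[
2 \le \tfrac54 \big( 1+\tfrac1{6m} \big)^m + 2\kappa is \le \tfrac32 +
\tfrac12\kappa\lambda\varrho. \qedhere
\]
\end{proof}

\begin{theorem} \label{thm:decomposition}
Suppose $V \ne 0$.

Then $U$ has a countable partition into Borel sets $C$ such that $\bd C=0$ and
$V_C$ is nonzero and indecomposable.
\end{theorem}

\begin{proof}
Let $R$ be the family of Borel sets $E$ with $\bd E=0$. For fixed $\theta$, the
number $\bd E(\theta)$ is a countably additive function of $E$. Hence $R$
contains $U$ and is closed under differences of nested sets, countable disjoint
unions, and decreasing countable intersections.

Let $B_1,B_2,\ldots$ be the sets of positive $\|V\|$ measure provided by
\ref{lemma:twopoint} for $\nu=\|\delta V\|$. If $E \in R$, then $B_i \cap E$
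and $B_i \without E$ cannot both have positive measure. Otherwise, by (B), the
lemma would apply to $W_1=V_E$, $W_2=V_{U \without E}$, and $\kappa=1$,
contrary to $2\lambda\diam B_i<1$. Thus $E$ is $\|V\|$ almost equal to
$\bigcup_{i \in I(E)}B_i$ for a unique set of indices $I(E)$.

\emph{Whenever $E \in R$ and $i \in I(E)$, there is $C \in R$ such that $C
\subset E$, $i \in I(C)$, and $V_C$ is indecomposable.} To see this, let
$E_0=E$. For $j \ge 1$ choose $E_j \in R$ with $E_j \subset E_{j-1}$, $i \in
I(E_j)$, and $j \notin I(E_j)$ if this is possible, and let $E_j=E_{j-1}$ if
not. Then $C = \bigcap_j E_j \in R$ and $i \in I(C)$. Since $\delta V_C =
(\delta V) \restrict C$, one has $V_C\,\partial X = \bd(C \cap X)$ for Borel
sets $X$. So, if $V_C$ were decomposable, $C$ would be the disjoint union of
two members of $R$ of positive measure. One of them, say $C'$, would satisfy $i
\in I(C')$, and there would be an index $j \in I(C) \without I(C')$. But then
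$C'$ would have been an admissible choice for $E_j$, whence $j \notin I(E_j)
\supset I(C)$, a contradiction.

Apply this assertion repeatedly, each time to the complement $E$ of the sets
already chosen and to the least element of $I(E)$, as long as there is one. The
set left over belongs to $R$ and has $\|V\|$ measure zero. It may therefore be
added to the first set chosen.
\end{proof}

\begin{theorem} \label{thm:approx}
Suppose $f \in \T(V,Y)$.

Then, at $\|V\|$ almost all $a$, the function $f$ is $(\|V\|,m)$ approximately
differentiable and
\[
\Df(a) = (\|V\|,m)\ap Df(a) \circ \Tan^m(\|V\|,a)_\natural.
\]
\end{theorem}

\begin{proof}
Fix a positive integer $l$. It suffices to treat the set $X$ of points $a$ at
which $f$ is approximately continuous and $|f(a)| \le l$. Let $F=\Df$ where
$|f| \le l+1$ and $F=0$ elsewhere. Then $F$ is locally $\|V\|$ summable. Apply
\ref{lemma:twopoint} to the sum $\nu$ of $\|\delta V\|$ and the measure with
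density $\|F\|$ with respect to $\|V\|$.

\emph{The function $f$ is Lipschitzian on each of the sets $B \cap X$.} Choose
$\gamma \in \mathscr D(Y,\R)$ with $0 \le \gamma \le 1$, $\gamma(0)=1$,
$\spt\gamma \subset \oball01$, and $\Lip\gamma \le 2$. Given $a_1,a_2 \in B
\cap X$ with $f(a_1) \ne f(a_2)$, let $\tau = \inf\{1,|f(a_1)-f(a_2)|/2\}$ and
define $W_j$ by
\[
W_j(k) = \int \gamma\big( \tau^{-1}(f(x)-f(a_j)) \big)\,k(x,P) \ud V(x,P).
\]
The two weights are nowhere both positive, so $\|W_1\|+\|W_2\| \le \|V\|$.
Approximate continuity gives $\dens(\|W_j\|,a_j) = \dens(\|V\|,a_j)$, and
\eqref{eq:weak} gives $\|\delta W_j\| \le 2\tau^{-1}\nu$. By
\ref{lemma:twopoint}, $\tau \le 2\lambda|a_1-a_2|<1$. This means
$|f(a_1)-f(a_2)| \le 4\lambda|a_1-a_2|$.

\emph{Identification of the derivative.} By the preceding paragraph and
(B)--(D), at $\|V\|$ almost all $a \in X$ the conclusions of (C) and (D) hold
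with some $T$ and $L$, the point $a$ is a Lebesgue point of $F$, and $\|\delta
V\|\,\cball ar = O(r^m)$. For $\zeta \in \mathscr D(\R^n,\R^n)$, $\phi \in
\mathscr D(Y,\R)$, and small $r>0$, use \eqref{eq:weak} with
\[
\theta(x) = \zeta(r^{-1}(x-a)), \quad \gamma(y) = \phi(r^{-1}(y-f(a))),
\]
and multiply by $r^{1-m}$. The left hand side is $O(r)$. On the right, $\Df$
may be replaced by $F$, and then by $F(a)$ with an error tending to zero.
Likewise $r^{-1}(f(x)-f(a))$ may be replaced by $L(r^{-1}(x-a))$, by (D) and
because $\phi$ and $D\phi$ are bounded and uniformly continuous. Hence (C)
yields
\[
\int_T \phi(L(z))\,T_\natural \bullet D\zeta(z) + \langle \zeta(z),
D\phi(L(z)) \circ F(a) \rangle \ud\mathscr H^m z = 0.
\]
Integrating the first term by parts in $T$ turns this into
\[
\int_T \langle \zeta(z), D\phi(L(z)) \circ (F(a) - L \circ T_\natural) \rangle
\ud\mathscr H^m z = 0.
\]
Since $\zeta$ is arbitrary, $D\phi(0) \circ (F(a) - L \circ T_\natural) = 0$.
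Since $D\phi(0)$ is arbitrary, $F(a) = L \circ T_\natural$.
\end{proof}

\begin{remark} \label{rem:twopoint}
Comparing the monotonicity formulae at two points is the device behind Allard's
Lipschitz approximation, see \cite[\S\S\,6, 8]{All72} and
\cite[\S\S\,19--20]{Sim83}. Here the points are separated by a set or by the
values of $f$, rather than by height. Sets of good points similar to those in
\ref{lemma:twopoint} occur in \cite[6.12]{Men16}, where they serve to bound the
mass of a component from below. For other decomposition theorems see Chou
\cite{Cho22} and Goldman and Merlet \cite{GM22}.
\end{remark}

\begin{remark}
In \cite[11.2]{Men16} approximate differentiability is deduced from the Sobolev
Poincar\'e inequality, and therefore under the density hypothesis. The measure
theoretic coarea formula \cite[12.2]{Men16} uses that hypothesis only through
\cite[11.2]{Men16}. By \ref{thm:approx}, it also holds under the general
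hypothesis alone.
\end{remark}

\end{document}
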